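\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\Isim}{\stackrel{I}{\sim}}
\newcommand{\pat}[2]{\langle #1,#2\rangle}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Max}{Max}

\title{Exchanging the outer blocks of patterns avoided by involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes, Jel\'inek, Mansour and Reifegerste showed that the outer
blocks $\sigma,\sigma^t$ of an antidiagonal block pattern can be
replaced by shape Wilf equivalent ones without changing the number of
avoiding involutions, provided that the middle block is empty or a
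single~$1$. We prove this for every signed middle block, and we show
that shape Wilf equivalence is also necessary for such an exchange
rule. As a consequence, we obtain an equivalence missing from the
Wilf classification of $S_6$ for involutions, and we show that $S_7$
has at most $1290$ classes, although $1291$ have been reported.
\end{abstract}

\maketitle

\section{Introduction}

Two patterns may look quite different and still be avoided by the same
number of permutations of every length. Most known coincidences of
this kind come from a few rules which allow one block of a pattern to
be exchanged for another. This paper is about the rules that are valid
for involutions.

We use the notation of \cite{djmr}. Thus $S_n$ and $B_n$ are the sets
of permutations and signed permutations of length $n$, and $I_n$ and
$SI_n$ are the involutions among them. We identify $\pi\in B_n$ with
the matrix which has $\pm1$ in the cell $(i,j)$ if $\pi_i=\pm j$, rows
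being numbered from the top. Involutions are then the symmetric
matrices. An \emph{occurrence} of a pattern $\sigma$ in $\pi$ is a set
of nonzero entries whose rows and columns induce the submatrix
$\sigma$. If there is none, $\pi$ \emph{avoids} $\sigma$. We write
$M(\sigma)$ for the set of $\sigma$-avoiding members of a set $M$. Two
patterns are \emph{I-Wilf equivalent}, $\sigma\Isim\tau$, if
$|SI_n(\sigma)|=|SI_n(\tau)|$ for all $n$. For unsigned patterns, this
amounts to $|I_n(\sigma)|=|I_n(\tau)|$ for all~$n$.

Apart from symmetries and changes of signs \cite{djmr,dmr}, two
general sources of I-Wilf equivalences are known. The first is the
reversal of a monotone block at one end of a block diagonal pattern.
It was conjectured by Jaggard \cite{jaggard} and proved by
Bousquet-M\'elou and Steingr\'imsson \cite{bms}. The second is due to
Dukes, Jel\'inek, Mansour and Reifegerste \cite{djmr}; a special case
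was found independently by Jaggard and Marincel \cite{jm}. It
exchanges the outer blocks of a symmetric antidiagonal block pattern
whose middle block has size at most one. Later work has refined
equivalences by statistics \cite{castronuovo,ywz}, enumerated
individual classes \cite{bgp,bhpv}, and studied shape Wilf equivalence
of coloured patterns \cite{aj}. We know of no further exchange rule
for involutions.

We will first remove the restriction on the middle block in the second
rule. This block may be any signed permutation, and it need not be
symmetric. The resulting bijection keeps the fixed points and the
positions of the excedances.

Furthermore, we will show that the remaining hypothesis, the shape
Wilf equivalence of the outer blocks, cannot be weakened. It follows
from the existence of such a bijection for any one middle block. It
also follows from I-Wilf equivalence alone, for a middle block that
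depends only on the size of the outer blocks. Hence two outer blocks
can be exchanged around every middle block if and only if they are
shape Wilf equivalent in the appropriate orientation. In the last
section we apply the new equivalences to patterns of length 6 and~7.

\section{Arbitrary middle blocks}

An \emph{NE-shape} is a top-justified and right-justified array of
cells. Its \emph{corners} are the cells with no neighbour below or to
the left; they are the south-west cells of its maximal rectangles. A
\emph{signed transversal} of a shape $\lambda$ is a filling by
$0,1,-1$ with one nonzero entry in each row and column. It contains
$\sigma\in B_k$ if some $k$ rows and $k$ columns meet in $k^2$ cells
of $\lambda$ and these cells carry the matrix $\sigma$. Let
$B_\lambda(\sigma)$ be the set of signed transversals avoiding
$\sigma$. Throughout, $\sigma,\tau\in B_k$ with $k\ge1$, and
$$
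\delta(\lambda)=|B_\lambda(\sigma)|-|B_\lambda(\tau)|.
$$
The patterns $\sigma$ and $\tau$ are \emph{NE-shape Wilf equivalent}
if $\delta(\lambda)=0$ for all $\lambda$.

For a signed permutation $\chi$, possibly empty, put
$$
\pat\sigma\chi=\bsm0&0&\sigma\\0&\chi&0\\\sigma^t&0&0\esm,\qquad
\sigma'=\pat\sigma\emptyset,\qquad \sigma''=\pat\sigma1 .
$$
Theorems 2.2 and 2.3 of \cite{djmr} state that NE-shape Wilf
equivalence implies $\sigma'\Isim\tau'$ and $\sigma''\Isim\tau''$, by
bijections that preserve fixed points. As noted there, this also
covers middle blocks of the form $\psi'$ or $\psi''$. The proofs
express avoidance as the avoidance of one pattern in the upper
triangle of the matrix. For a general $\chi$, a single occurrence may
impose conditions on two incomparable rectangles, and we will separate
these conditions by inclusion-exclusion.

We need the usual description of involutions by arcs; see, e.g.,
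\cite{be}. An \emph{arc} of $\pi\in SI_n$ is a nonzero entry $(i,j)$
with $i<j$, taken with its sign. We call $i$ its \emph{opener} and $j$
its \emph{closer}. The \emph{type} of $\pi$ is the word whose $i$-th
letter is $U$ if $i$ is an opener, $D$ if $i$ is a closer, and the
sign of $\pi_i$ if $i$ is a fixed point. For a type $w$, the cells
$(i,j)$ with $i<j$, $w_i=U$ and $w_j=D$ form an NE-shape $\lambda(w)$,
whose signed transversals correspond to the involutions of type $w$.
Every NE-shape with a transversal is $\lambda(w)$ for a unique Dyck
word $w$, and its corners correspond to the factors $UD$ of this word.

Let $\Delta_\chi(w)$ be the number of involutions of type $w$ avoiding
$\pat\sigma\chi$, minus the number of those avoiding $\pat\tau\chi$.
An involution avoids $\sigma'$ if and only if its filling of the shape
strictly above the diagonal avoids $\sigma$
\cite[proof of Theorem~2.2]{djmr}. Therefore
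\begin{equation}\label{empty}
\Delta_\emptyset(w)=\delta(\lambda(w)).
\end{equation}

Let $Q(a,b)$ be the rectangle of all cells $(i,j)$ with $i<a$ and
$j>b$. For a nonempty interval $W=[a,b]$, we write $Q(W)=Q(a,b)$. This
rectangle lies above the diagonal, and we say that the arcs in it
\emph{cover} $W$.

Now let $\chi$ be nonempty, and let $o$ be an occurrence of $\chi$ in
an involution $\pi$. Denote by $V(o)$ the set of all row indices and
column indices of $o$. An arc with one end in $V(o)$ has both ends
there. Let $u$ and $v$ be the least and the greatest element of
$V(o)$, and let $I$ and $J$ be the smallest intervals containing the
rows and the columns of $o$, respectively. We call $o$ \emph{split} if
one of $I,J$ is an interval $[u',v']$ with $u<u'$ and $v'<v$, and
neither $[u,v']$ nor $[u',v]$ is a subset of $V(o)$. A split
occurrence has the two \emph{windows} $[u,v']$ and $[u',v]$. Any other
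occurrence has the single window $[u,v]$. The windows depend only on
$o$, and not on the rest of $\pi$.

\begin{lemma}\label{windows}
For every entry $(i,j)$ of $o$, some window of $o$ contains both $i$
and $j$. Moreover, $o$ is the middle block of an occurrence of
$\pat\sigma\chi$ if and only if $Q(W)$ contains $\sigma$ for every
window $W$ of $o$.
\end{lemma}

\begin{proof}
Both $i$ and $j$ lie in $[u,v]$, and if $o$ is split then one of them
lies in $[u',v']$. This gives the first assertion.

Let $I=[a,b]$ and $J=[c,d]$. To extend $o$ we need $\sigma$ in
$Q(a,d)$, and $\sigma^t$ below row $b$ and to the left of column $c$.
As $\pi$ is symmetric, the latter means that $Q(c,b)$ contains
$\sigma$. If one of the pairs $(a,d)$, $(c,b)$ equals $(u,v)$, then
$o$ is not split and $Q(u,v)$ lies inside the other rectangle, so we
are done.

Otherwise $a<c\le d<b$ or $c<a\le b<d$. Writing $[u',v']$ for the
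smaller of $I$ and $J$, the two rectangles are $Q(u,v')$ and
$Q(u',v)$. This settles the split case. In the remaining case we may
assume by symmetry that $[u,v']\subseteq V(o)$. An arc in $Q(u',v)$
has its closer, and hence its opener, outside $V(o)$, so its opener is
less than $u$. Thus $Q(u',v)$ holds the same arcs as $Q(u,v)$, which
lies inside $Q(u,v')$.
\end{proof}

Next we freeze the entries outside a shape, as Backelin, West and Xin
do in \cite[Proposition 2.3]{bwx}. For a set $\W$ of intervals, let
$Q(\W)$ be the union of the rectangles $Q(W)$ with $W\in\W$. Two
involutions belong to the same \emph{$\W$-class} if they have the same
type and the same arcs outside $Q(\W)$. Within a class $C$, the arcs
in $Q(\W)$ always occupy the same rows and columns. The cells of
$Q(\W)$ in these rows and columns form an NE-shape $\lambda_C$, and
restriction is a bijection from $C$ to the signed transversals of
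$\lambda_C$. A submatrix lies in $Q(\W)$ exactly when its south-west
cell does, and it then lies in a single $Q(W)$. Consequently,
\begin{equation}\label{class}
|\{\pi\in C: Q(W)\text{ avoids $\sigma$ for all }W\in\W\}|
=|B_{\lambda_C}(\sigma)|.
\end{equation}

For a set $F$ of occurrences, let $\Max(F)$ consist of the
inclusion-maximal intervals among the windows of the members of $F$.

\begin{proposition}\label{expansion}
For every nonempty $\chi$ and every type $w$, we have
\begin{equation}\label{sum}
\Delta_\chi(w)=\sum_{(F,\W,C)}(-1)^{|F|+|\W|}\,\delta(\lambda_C).
\end{equation}
Here $F$ is a set of occurrences of $\chi$, $\W$ is a subset of
$\Max(F)$, and $C$ is a $\W$-class of involutions of type $w$ in which
all members of $F$ occur. In every such triple, $Q(\W)$ contains
neither an entry of a member of $F$ nor the mirror image of one.
\end{proposition}

\begin{proof}
Suppose that $(i,j)$ or $(j,i)$ is an entry of a member of $F$, and
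that $(i,j)\in Q(W)$. By Lemma~\ref{windows}, a window of this member
contains $i$ and $j$. It strictly contains $W$, so $W\notin\Max(F)$.
This proves the last assertion. It follows that, for
$\W\subseteq\Max(F)$, the involutions of type $w$ in which all members
of $F$ occur form a union of $\W$-classes.

Fix $\pi$. Let $e(W)$ be $1$ if $Q(W)$ avoids $\sigma$, and $0$
otherwise. If $W\subseteq W'$ and $Q(W')$ contains $\sigma$, then so
does $Q(W)$. Hence, by Lemma~\ref{windows}, all members of a set $F$
of occurrences in $\pi$ extend to $\pat\sigma\chi$ if and only if
$e(W)=0$ for all $W\in\Max(F)$. By inclusion-exclusion, the indicator
that $\pi$ avoids $\pat\sigma\chi$ equals
$$
\sum_F(-1)^{|F|}\prod_{W\in\Max(F)}(1-e(W))
=\sum_F\ \sum_{\W\subseteq\Max(F)}(-1)^{|F|+|\W|}\prod_{W\in\W}e(W).
$$
Now sum over all $\pi$ of type $w$. For fixed $F$ and $\W$, group the
involutions into $\W$-classes and apply \eqref{class}. Subtracting the
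same formula for $\tau$ gives \eqref{sum}.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma$ and $\tau$ be NE-shape Wilf equivalent. Then, for every
signed permutation $\chi$,
$$
\bsm0&0&\sigma\\0&\chi&0\\\sigma^t&0&0\esm\Isim
\bsm0&0&\tau\\0&\chi&0\\\tau^t&0&0\esm.
$$
Moreover, for every $n$ there is a type-preserving bijection between
$SI_n(\pat\sigma\chi)$ and $SI_n(\pat\tau\chi)$.
\end{theorem}

\begin{proof}
By \eqref{empty} and \eqref{sum}, $\Delta_\chi(w)=0$ for every type $w$.
\end{proof}

Let $\alpha_k=12\ldots k$ and $\beta_k=k\ldots21$. For top-left
justified shapes, $\alpha_k$ is shape Wilf equivalent to $\beta_k$
\cite{bwx}, and $231$ to $312$ \cite{sw}. These results pass to signed
transversals by fixing the negative entries. Reflecting the shapes
from left to right, we obtain the following.

\begin{corollary}\label{families}
For every $k$ and every signed permutation $\chi$, we have
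$\pat{\alpha_k}\chi\Isim\pat{\beta_k}\chi$ and
$\pat{132}\chi\Isim\pat{213}\chi$. In particular,
$563412\Isim653421$.
\end{corollary}

Changing all signs preserves both the NE-shape Wilf class and the
I-Wilf class of a pattern. This gives another consequence, which was
known for $\sigma=\beta_k$ \cite[Corollary 3.2]{dmr} and for the
middle blocks treated in \cite{djmr}.

\begin{corollary}
For all signed permutations $\sigma$ and $\chi$, we have
$\pat\sigma\chi\Isim\pat{-\sigma}\chi\Isim\pat\sigma{-\chi}$.
\end{corollary}

\section{Necessity of shape Wilf equivalence}

We prove three converses. The first shows that the refined statement
of Theorem~\ref{main} is equivalent to its hypothesis, whichever
middle block is used.

\begin{theorem}\label{converse1}
Let $\chi$ be any signed permutation. If for every $n$ there is a
type-preserving bijection between $SI_n(\pat\sigma\chi)$ and
$SI_n(\pat\tau\chi)$, then $\sigma$ and $\tau$ are NE-shape Wilf
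equivalent.
\end{theorem}

\begin{proof}
By \eqref{empty}, we may assume that $\chi$ is nonempty. The
\emph{gap} $g$ lies between the indices $g$ and $g+1$. Its
\emph{height} is the number of arcs $(i,j)$ that cross it, that is,
satisfy $i\le g<j$. Heights depend only on the type. The height of an
involution is the greatest height of a gap. Let $h$ be the least
height of an involution containing $\chi$. Among the involutions of
height $h$ containing $\chi$ choose a shortest one, and let $\ell$ be
its length and $z$ its type.

The \emph{profile} of a shape with a transversal lists the numbers of
nonzero entries in its maximal rectangles, in weakly decreasing order.
These numbers are the heights of the peaks of its Dyck word. Profiles
are well-ordered lexicographically, and a profile decreases when a
term is deleted or replaced by finitely many smaller terms. Suppose
that $\delta(\lambda)\ne0$ for some $\lambda$, and choose such a shape
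with the least profile. Let $U^{x_1}D^{y_1}\cdots U^{x_r}D^{y_r}$ be
its Dyck word, with all exponents positive, and let $h_i$ be the
height of the $i$-th peak. We will show that $\Delta_\chi(w)\neq0$ for
$$
w=(U^{x_1}zD^{y_1})\cdots(U^{x_r}zD^{y_r}).
$$
Let $Z_i$ be the interval occupied by the $i$-th inserted word $z$.
The gaps inside or at the ends of the $i$-th bracket form the $i$-th
\emph{mountain}. They have height at most $h_i+h$.

\smallskip
\emph{Claim. Let $W=[a,b]$ be a window of an occurrence $o$ in an
involution $\pi$ of type $w$. There are an index $i$ and a gap
$g\in[a-1,b]$ of the $i$-th mountain such that either fewer than $h_i$
arcs cover $W$, or $W=V(o)=Z_i$.}

\smallskip
The restriction $\pi_o$ of $\pi$ to $V(o)$ is an involution containing
$\chi$. Let $g$ be a gap crossed by as many arcs of $\pi_o$ as
possible, hence by at least $h$. We can take $g\in[u-1,v]$. If $o$ is
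split, every entry of $o$ has an index in $[u',v']$. The elements of
$V(o)$ before $u'$ are then openers and those after $v'$ are closers,
so we can even take $g\in[u'-1,v']$. In both cases $g\in[a-1,b]$. Let
$g$ belong to the $i$-th mountain. The arcs covering $W$ cross $g$,
and they are not arcs of $\pi_o$ because $W$ contains $u$ or $v$.
Hence there are at most $h_i$ of them.

Suppose that there are exactly $h_i$. Then $\pi_o$ has height $h$, so
$|V(o)|\ge\ell$. All gaps in $[a-1,b]$ have height at least $h_i$, and
one of them lies in the $i$-th mountain. Since $x_i,y_i>0$, this
forces $W\subseteq Z_i$. If $o$ is not split, then
$V(o)\subseteq W\subseteq Z_i$ and the three sets are equal. If $o$ is
split, assume by symmetry that $W=[u,v']$, and let $y$ elements of
$V(o)$ follow $v'$. They close arcs which cross the gap $v'$. This gap
thus has height at least $h_i+y$, so at least $y$ elements of $Z_i$
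follow $v'$. Therefore
$$
\ell\le|V(o)|=|V(o)\cap W|+y\le|W|+y\le\ell .
$$
We get $W\subseteq V(o)$, which is impossible for a split occurrence.
The claim is proved.

\smallskip
Consider a triple $(F,\W,C)$ in \eqref{sum}, and fix $\pi\in C$. For
each $W\in\W$, apply the claim to a member of $F$ with window $W$, and
assign $W$ to the resulting index. Call $i$ \emph{tight} if
$Z_i\in\W$ and $Z_i=V(o)$ for some $o\in F$. If $i$ is not tight, each
window assigned to $i$ is covered by fewer than $h_i$ arcs.

If $i$ is tight, exactly $h_i$ arcs cover $Z_i$, and by
Proposition~\ref{expansion} no element of $Z_i$ is a row or column of
$\lambda_C$. Let $W$ be assigned to $i$, with gap $g$. The rows of
$Q(W)\cap\lambda_C$ are openers before $g$ and outside $Z_i$, so they
precede $Z_i$. Likewise, its columns follow $Z_i$. Hence
$Q(W)\cap\lambda_C\subseteq Q(Z_i)$.

Every maximal rectangle of $\lambda_C$ is therefore cut out either by
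$Q(Z_i)$ with $i$ tight, or by $Q(W)$ with $W$ assigned to an index
that is not tight. Unless all indices are tight, $\lambda_C$ has a
smaller profile than $\lambda$, and $\delta(\lambda_C)=0$.

Now let all indices be tight. Then $F$ determines the involution on
each $Z_i$, and every other arc covers some $Z_i$. So $C$ is
determined by $F$, and $\lambda_C=\lambda$. For fixed $F$, the set
$\W$ ranges over all sets between $\{Z_1,\ldots,Z_r\}$ and $\Max(F)$,
and the terms cancel unless $\Max(F)=\{Z_1,\ldots,Z_r\}$. In this case
each $o\in F$ has $V(o)\subseteq Z_i$ for some $i$, because its
windows intersect. The choice of $h$ and $\ell$ gives $V(o)=Z_i$.
Thus the remaining sets $F$ are obtained, each once, by choosing for
every $i$ an involution of type $z$ and a nonempty set $F_i$ of
occurrences of $\chi$ in it. For each of the $N\ge1$ involutions of
type $z$ that contain $\chi$, the signs $(-1)^{|F_i|}$ add up to $-1$.
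As $|\W|=r$, we conclude that
$\Delta_\chi(w)=N^r\delta(\lambda)\ne0$, a contradiction.
\end{proof}

For $\chi=1$, it is enough that the fixed points are preserved. In
other words, the converse of \cite[Theorem 2.3]{djmr} holds.

\begin{theorem}\label{converse2}
If for every $n$ there is a bijection between $SI_n(\sigma'')$ and
$SI_n(\tau'')$ which preserves the fixed points and their signs, then
$\sigma$ and $\tau$ are NE-shape Wilf equivalent.
\end{theorem}

\begin{proof}
Suppose not, and let $m$ be the least number of rows of a shape with
$\delta\ne0$. Let $\mathcal R$ be the algebra of rational polynomials
in the noncommuting variables $U$ and $D$. Regard $\delta$ as a linear
function on $\mathcal R$, with value $\delta(\lambda(w))$ on a Dyck
word $w$ and $0$ on other words. Put
$$
E_s=\sum_{a=0}^s\binom sa D^{s-a}U^a .
$$

Let $s_0,\ldots,s_r$ be positive integers with sum $2m$. Consider the
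types with exactly $r$ fixed points, all positive, which cut the other
indices into runs of lengths $s_0,\ldots,s_r$. A term of \eqref{sum}
with $\chi=1$ vanishes unless all $m$ arcs lie in $Q(\W)$, and then
$F$ consists of fixed points. For given $\W$ and $C$, the terms for
the various $F$ cancel unless $\W$ consists of all $r$ fixed points.
If the $i$-th run has $a_i$ openers, the remaining class exists
exactly when $D^{s_0-a_0}U^{a_0}\cdots D^{s_r-a_r}U^{a_r}$ is a Dyck
word, and this word describes its shape. Summing over these types and
using the hypothesis, we get
\begin{equation}\label{E}
\delta(E_{s_0}\cdots E_{s_r})=0 .
\end{equation}

Let $\mathcal A$ be the subalgebra generated by $1,E_1,E_2,\ldots$.
Let $\partial_U$ be the derivation of $\mathcal R$ with
$\partial_UU=1$ and $\partial_UD=0$, define $\partial_D$ likewise, and
put $\partial=\partial_U-\partial_D$. Since
$\partial_UE_s=sE_{s-1}=\partial_DE_s$, the map $\partial$ vanishes on
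$\mathcal A$. We have $D=E_1-U$ and, by Pascal's rule,
$E_sU=UE_s+E_{s+1}-E_1E_s$. Hence every $f\in\mathcal R$ can be
written as $\sum_{j=0}^dU^jg_j$ with $g_j\in\mathcal A$. Then
$\partial^df=d!\,g_d$, so $\partial f=0$ implies $f\in\mathcal A$.

Let $\mathcal R_{i,j}$ be spanned by the words with $i$ letters $U$
and $j$ letters $D$. The map
$\partial_U:\mathcal R_{i+1,j}\to\mathcal R_{i,j}$ is onto, because
$$
g=\partial_U\sum_{t\ge0}\frac{(-1)^t}{(t+1)!}\,U^{t+1}\,\partial_U^tg .
$$
The same holds for $\partial_D$. Let $f_m$ be any Dyck word of length
$2m$. Working upwards and downwards from $m$, choose
$f_i\in\mathcal R_{i,2m-i}$ such that
$\partial_Uf_{i+1}=\partial_Df_i$ for $0\le i<2m$. Their sum $f$
satisfies $\partial f=0$, so it is a linear combination of the
products in \eqref{E}. Since no $f_i$ with $i\neq m$ involves a Dyck
word, $\delta(f_m)=\delta(f)=0$. This contradicts the choice of~$m$.
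\end{proof}

Some refinement is needed in the last two theorems. The patterns
$\sigma=2413$ and $\tau=3142$ are mirror images in the antidiagonal,
so $\sigma'\Isim\tau'$ and $\sigma''\Isim\tau''$ by symmetry. However,
they are not shape Wilf equivalent in either orientation
(\cite[Section 6]{sw}; see also \cite{vatter}). We now show that no
refinement is needed if the middle block is well chosen.

\begin{theorem}\label{converse3}
For every $k$ there is an unsigned involution $\chi$ without fixed
points such that any $\sigma,\tau\in B_k$ with
$\pat\sigma\chi\Isim\pat\tau\chi$ are NE-shape Wilf equivalent.
\end{theorem}

\begin{proof}
We will take $\chi=\psi'$ for an unsigned permutation $\psi$. By a
\emph{copy} of a pattern in an involution we mean an occurrence whose
row indices are all smaller than its column indices. Its \emph{span}
is the interval from its first row to its last column. Let $\W(\pi)$
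be the set of inclusion-minimal spans of copies of $\psi$ in $\pi$.
Since $\pat\sigma{\psi'}=\bsm0&\sigma\\\psi&0\esm'$, the involution
$\pi$ avoids this pattern if and only if $Q(W)$ avoids $\sigma$ for
all $W\in\W(\pi)$.

If a copy uses an arc covering $W$, its span strictly contains $W$.
Hence the copies with minimal span use no arc in $Q(\W(\pi))$, and all
involutions in the $\W(\pi)$-class of $\pi$ have the same minimal
spans. These classes therefore partition $SI_n$. Summing
\eqref{class} over them gives
\begin{equation}\label{positive}
|SI_n(\pat\sigma\chi)|-|SI_n(\pat\tau\chi)|=\sum_C\delta(\lambda_C).
\end{equation}

\emph{The choice of $\psi$.} For each pair $\sigma,\tau\in B_k$ that
is not NE-shape Wilf equivalent, let $r$ be the least number of
corners of a shape with $\delta\ne0$. Let $m$ be the least number of
rows of such a shape with $r$ corners. Define
$$
P=\sum_{x,y}\delta(U^{x_1}D^{y_1}\cdots U^{x_r}D^{y_r})
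\prod_{i=1}^{r-1}\binom{p_i+x_{i+1}}{x_{i+1}}
\binom{q_{r-i+1}-1+y_i}{y_i},
$$
where $x$ and $y$ run over the $r$-tuples of nonnegative integers with
sum $m$, and $\delta$ is evaluated on words as in the previous proof.
The degrees of a product in the variables $p_i,q_j$ determine $x$ and
$y$. So the products are linearly independent, and $P$ is a nonzero
polynomial.

There are finitely many pairs. Let $s$ bound all their values of $r$
and $m$. Choose positive integers $p_1\le\cdots\le p_s$ and
$q_1\le\cdots\le q_s$ at which none of their polynomials vanishes;
this is possible because the successive differences can be chosen
freely. Choose $K>\max(s,p_s,q_s)$, and put $T=3s(s+1)(K+2)+3$.

For a word $\omega=\omega_1\cdots\omega_N$ in the letters $L$ and $R$,
let $[\omega]$ be the permutation matrix with rows $0,\ldots,N$ in
which the entry of row $t\ge1$ lies to the left of all earlier entries
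if $\omega_t=L$, and to the right of them if $\omega_t=R$. Its rows
$t_0<t_1<\cdots<t_j$ induce the pattern
$[\omega_{t_1}\cdots\omega_{t_j}]$. Put
$$
\psi_t=[\,LR^{p_1}\cdots LR^{p_s}\,(LR^K)^t\,LR^{q_s}\cdots LR^{q_1}]
\qquad\text{and}\qquad\psi=\psi_T .
$$
The rows belonging to one of the displayed factors $LR^j$ form a
\emph{segment}, which is \emph{long} if $j=K$. Now fix one of the
pairs, and let $\rho=\psi_{T+r-1}$ and $n=2(|\rho|+m)$, where $|\rho|$
is the length of $\rho$. We will show that \eqref{positive} equals the
nonzero value of $P$.

\emph{Copies of $\psi$ within a copy of $\rho$.} The pattern $\psi$
has $M=2s+T$ segments, and $\rho$ has $M+r-1$. For $1\le i\le r$,
segment $j$ of $\psi$ is no longer than segment $j+i-1$ of $\rho$, by
the monotonicity of the $p$'s and $q$'s. So we obtain a copy of $\psi$
from the row just before segment $i$ and initial parts of the segments
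$i,\ldots,M+i-1$. Let $[a_i,b_i]$ be its span.

In any copy of $\psi$ within $\rho$, the first letter $L$ comes from a
segment $i\le r$, and the last from segment $M+i-1$ or later. Its span
then contains $[a_i,b_i]$. Thus these $r$ intervals are the minimal
spans. Note that $a_1$ is the first row of $\rho$ and $b_r$ is its
last column. For $i<r$, there are $p_i+1$ rows of $\rho$ in
$[a_i,a_{i+1})$, and $q_{r-i+1}$ columns of $\rho$ in $[b_i,b_{i+1})$.

\emph{The classes that contribute.} Let $\delta(\lambda_C)\ne0$ in
\eqref{positive}, let $\pi\in C$, and write $\W=\W(\pi)$. The shape
$\lambda_C$ has at most $|\W|$ corners, so $|\W|\ge r$. Put
$t=\min(|\W|,r+1)$, and take copies $c_1,\ldots,c_t$ of $\psi$ with
distinct spans in $\W$. Since $\pi$ has at most $|\rho|+m$ arcs, each
copy misses at most $(r-1)(K+1)+m\le s(K+2)$ of them. So fewer than
$T/3$ arcs fail to belong to all $t$ copies.

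Consequently, $c_1$ has three consecutive long segments such that
every arc of $\pi$ with its opener in their range of rows belongs to
all the copies. The arcs of these three segments occupy consecutive
rows in each copy. The letter of a row can be read off by comparing
its entry with that of the preceding row. Hence the middle one of the
three segments is a long segment of every $c_i$, say its $j_i$-th
segment.

Take $c_i$ up to and including this common segment, and continue with
the later rows of $c_{i'}$. The earlier entries lie between the
extreme columns of the common segment, and the later entries lie
outside them. So we get an occurrence of $\psi_{T+j_i-j_{i'}}$. It is
a copy, since its last row and first column are those of $c_{i'}$. Its
span starts where that of $c_i$ starts, and ends where that of
$c_{i'}$ ends.

Two distinct minimal spans can be written as $[a,b]$ and $[a',b']$
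with $a<a'$ and $b<b'$. If the corresponding numbers $j_i$ were equal,
we would obtain a copy of $\psi$ with span $[a',b]$, contrary to
minimality. Hence the $j_i$ are distinct. Using the greatest and the
least of them, we obtain a copy of some $\psi_{T'}$ with
$T'\ge T+t-1$, none of whose arcs lies in $Q(\W)$.

If $t=r+1$, this copy has at least $|\rho|+K+1>|\rho|+m$ arcs, which
is impossible. So $|\W|=r$, and $\lambda_C$ has exactly $r$ corners
and at most $m$ rows. By the choice of $m$, it has exactly $m$ rows.
It follows that $\pi$ has no fixed points, and that its arcs are those
of a copy of $\rho$ together with $m$ arcs in $Q(\W)$. The copies of
minimal span lie within this copy of $\rho$, so $\W$ consists of the
intervals $[a_i,b_i]$.

Conversely, add to a copy of $\rho$ any $m$ arcs, each of which covers
some $[a_i,b_i]$. These intervals remain the minimal spans. The class
of the resulting involution is specified by the positions of the new
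openers and closers. Put $a_0=0$ and $b_{r+1}=n+1$. Let $x_i$ new
openers lie between $a_{i-1}$ and $a_i$, and let $y_i$ new closers lie
between $b_i$ and $b_{i+1}$. The class then has the shape of the Dyck
word $U^{x_1}D^{y_1}\cdots U^{x_r}D^{y_r}$. For given $x$ and $y$, the
number of possible positions is the product of binomial coefficients
in the definition of $P$. Thus \eqref{positive} equals $P$, as
required.
\end{proof}

Together with Theorem~\ref{main}, this determines exactly when the
outer blocks can be exchanged.

\begin{corollary}
Let $\sigma,\tau\in B_k$. Then $\pat\sigma\chi\Isim\pat\tau\chi$ holds
for every signed permutation $\chi$ if and only if $\sigma$ and $\tau$
are NE-shape Wilf equivalent.
\end{corollary}

\section{Classification}

Consider the I-Wilf equivalences proved in \cite{bms,djmr,dmr,jm}, and
ignore the signs. Each of them either keeps the pattern, up to
symmetry, or relates two patterns each of which is block diagonal
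(with at least two blocks) or has the form $\psi'$ or $\psi''$. The
pattern $563412$ has none of these forms, so $563412\Isim653421$ does
not follow from those results. In particular, they do not suffice for
the classification of signed patterns up to length~7, a possibility
raised in \cite[Section~4]{djmr}. The same argument applies to
$\pat{12}\chi\Isim\pat{21}\chi$ whenever $\chi$ is not an involution.
In $S_n$, this yields at least $((n-4)!-|I_{n-4}|)/4$ new
identifications of symmetry classes.

\begin{proposition}
There are at most $203$ I-Wilf classes in $S_6$, and at most $1290$
in~$S_7$.
\end{proposition}

\begin{proof}
Write a permutation as a block diagonal matrix with as many blocks as
possible. Call it \emph{reduced} if neither the first nor the last
block is $\beta_j$ with $j\ge2$. By \cite{bms}, such an end block can
be replaced by $\alpha_j$ without changing the I-Wilf class. So every
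class contains a reduced permutation.

The identity, the two diagonal reflections and the half-turn act on
the reduced permutations and preserve I-Wilf classes. Let $f_j$ count
the permutations of length $j$ fixed by a given symmetry. For the
identity and the transpose, inclusion-exclusion on the two ends shows
that
$$
2\sum_{j=0}^{n-2}f_j-1-\sum_{j=0}^{n-4}(n-3-j)f_j
$$
of the fixed permutations of length $n$ are not reduced. The other two
symmetries interchange the ends, and the corresponding number is
$1+\sum_{2\le j\le n/2}f_{n-2j}$. In both formulas, the constant term
accounts for $\beta_n$. Table~\ref{orbits} shows the resulting values,
together with the number of orbits given by Burnside's lemma.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$n$&identity&transpose&antidiagonal&half-turn&orbits\\\hline
$6$&$720-60$&$76-28$&$76-4$&$48-4$&$206$\\\hline
$7$&$5040-290$&$232-72$&$232-6$&$48-4$&$1295$\\\hline
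\end{tabular}
\vspace*{1ex}
\caption{Reduced permutations fixed by each symmetry}\label{orbits}
\end{table}

From $\alpha_n\Isim\beta_n$ and Corollary~\ref{families} we get
$$
123456\Isim456123\Isim564312,\qquad 1234567\Isim5674123\Isim6754312,
$$
which are covered by \cite{djmr}, and the new equivalences
\begin{gather*}
563412\Isim653421,\qquad 6734512\Isim7634521,\\
6735412\Isim7635421,\qquad 6745312\Isim7645321 .
\end{gather*}
The displayed patterns are reduced and lie in different orbits. Hence
there are at most $206-3$ classes in $S_6$, and at most $1295-5$
in~$S_7$.
\end{proof}

Table 2 of \cite{djmr} lists $203$ patterns of length 6 with different
numbers of avoiders in $I_{12}$, so the first bound is exact. That
table contains $563412$ but not $653421$, and
Corollary~\ref{families} supplies the equivalence needed for it to be
complete. For $S_7$, the number $1291$ reported in \cite{djmr} is too
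large by at least one. We have not repeated that computation, and we
do not claim that $1290$ is exact.

\begin{remark}
{\rm The two outer blocks have to be exchanged together. Suppose that
$\chi$ is an involution, and that $\pat\sigma\chi$ is I-Wilf
equivalent to the antidiagonal pattern with blocks $\tau,\chi,\eta$,
where $\tau,\eta\in B_k$. Counting involutions of length $2k+|\chi|$
shows that the second pattern is an involution as well. Hence
$\eta=\tau^t$.}
\end{remark}

\end{document}
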